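\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{titlesec}

\newcommand{\euler}{\mathrm{e}}
\newcommand{\drm}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of the Zhong-Yang estimate\\ under a Kato condition on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Rose and Wei that the Zhong-Yang bound for the first eigenvalue of a closed manifold is stable when the negative part of the Ricci curvature is small in the Kato sense. The proof applies the maximum principle once, with an explicit barrier. It needs no heat kernel estimate and no earlier eigenvalue bound. The constants are explicit and independent of the dimension, and the argument also covers the Neumann problem with convex boundary.
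\end{abstract}

\section{Introduction}

A basic problem of spectral geometry is to bound the first non-zero eigenvalue $\lambda_1(M)$ of
\[
\Delta u=-\lambda u
\]
on a closed Riemannian manifold $M=(M^n,g)$ from below in terms of curvature and diameter. All manifolds in this paper are smooth and connected, and $-\Delta\geq0$.

Suppose that $\Ric\geq0$ and $\diam(M)\leq D$. Zhong and Yang \cite{ZY} refined the gradient estimate of Li and Yau \cite{LY} and obtained the optimal bound $\lambda_1(M)\geq\pi^2/D^2$. Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ} recast the method as a comparison with one-dimensional models, and Andrews and Clutterbuck \cite{AC} gave a proof by moduli of continuity.

The pointwise hypothesis can be weakened. Write $\rho(x)$ for the least eigenvalue of $\Ric_x$, and $\rho_-=\max(0,-\rho)$. Ramos Oliv\'e, Seto, Wei and Zhang \cite{ROSWZ} showed that the Zhong-Yang bound almost holds if the $L^p$-mean of $\rho_-$ is small for some $p>n/2$; see \cite{ROST,Se} for extensions. A more general assumption is smallness of the Kato constant
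\[
\kappa_T(\rho_-):=\Big\Vert\int_0^TP_t\rho_-\,\drm t\Big\Vert_\infty,\qquad P_t=\euler^{t\Delta}.
\]
Rose and Wei \cite[Theorem~1.1]{RW} proved that for each $\alpha\in(0,1)$ there is a $\delta=\delta(n,D,\alpha)>0$ such that $\diam(M)\leq D$ and $\kappa_{D^2}(\rho_-)<\delta$ imply $\lambda_1(M)\geq\alpha\pi^2/D^2$. We prove their theorem in the following form, where $\delta$ depends on $\alpha$ alone.

\begin{thm}\label{thm:main}
Let $M$ be a closed manifold with $\diam(M)\leq D$. If $\kappa:=\kappa_{D^2}(\rho_-)<\frac1{16}$, then
\begin{equation}\label{eq:main}
\lambda_1(M)\geq\big(1-2\sqrt\kappa\big)^2\,\frac{\pi^2}{D^2}.
\end{equation}
In particular, for every $\alpha\in(0,1)$,
\[
\kappa_{D^2}(\rho_-)<\frac{(1-\alpha)^2}{16}\qquad\text{implies}\qquad\lambda_1(M)\geq\alpha\frac{\pi^2}{D^2}.
\]
\end{thm}

The proof in \cite{RW} follows \cite{ZZ,ROSWZ} in multiplying $|\nabla u|^2$ by a function $J$ built from the ground state of a Schr\"odinger operator. To show that $J$ is close to $1$, it uses the heat kernel bound and the rough eigenvalue bound of \cite{Ro,Ca}, together with $L^2$--$L^\infty$ estimates for Schr\"odinger semigroups. It then invokes the gradient estimate of \cite{ROSWZ}, which is a computation of several pages.

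A second proof can be assembled from the work of Carron, Mondello and Tewodrose \cite{CMT}. They solve a Schr\"odinger equation and use the solution as a time change, which turns $M$ into a weighted manifold satisfying a Bakry-\'Emery condition. One can then apply the comparison theorem of \cite{BQ}, which itself contains the Zhong-Yang estimate.

Both proofs correct for the curvature by a \emph{factor}, whose gradient then has to be absorbed. We correct by a \emph{summand}, so that no mixed terms arise. After scaling so that $\lambda_1(M)\leq1$, we consider
\[
F=|\nabla u|-v(u)-\Vert\nabla u\Vert_\infty\,(-\Delta+1)^{-1}\rho_-
\]
with an explicit concave function $v$. Adding three one-line estimates gives $\Delta F\geq F$ wherever $F>0$. Hence $F\leq0$, and integration yields the theorem. Apart from calculus, we use only Bochner's formula, elliptic regularity and the Markov property of $P_t$. The Zhong-Yang estimate is not used; it is the case $\kappa=0$.

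\begin{remark}
Comparing $|\nabla u|$ with a function of $u$ is the method of \cite{LY,ZY,Kr,BQ}. Our barrier comes from the known one-dimensional model of effective dimension $-1$, see Remark~\ref{rmk:model}. The earlier argument closest to ours is that of Seto \cite{Se} for the $p$-Laplacian under integral curvature bounds, where the curvature also appears as a source term, in an inequality for $|\nabla u|^p-z(u)$. That inequality has a drift, and it is treated with a Sobolev inequality, Stampacchia's truncation and perturbed model profiles $z$. With the first power of $|\nabla u|$ there is no drift, and the resolvent of $\Delta$ suffices.
\end{remark}

\begin{remark}
We have not optimized the error term in \eqref{eq:main}. For $\kappa$ below a threshold depending on $n$, the route through \cite{CMT,BQ} gives an error of order $\kappa$ instead of $\sqrt\kappa$.
\end{remark}

Now let $M$ be compact with smooth non-empty boundary. Denote by $\eta_1$ the first non-zero Neumann eigenvalue and by $(H_t)_{t\geq0}$ the Neumann heat semigroup. As in \cite{RW}, put $\mu_T(\rho_-):=\Vert\int_0^TH_t\rho_-\,\drm t\Vert_\infty$. Lower bounds for $\eta_1$ under conditions of Kato type, which allow non-convex boundary, are given in \cite{RW,BT}. For convex boundary, our proof needs only one more step.

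\begin{thm}\label{thm:neumann}
Let $M$ be a compact manifold with $\diam(M)\leq D$ whose boundary has non-negative second fundamental form. If $\mu:=\mu_{D^2}(\rho_-)<\frac1{16}$, then
\[
\eta_1\geq\big(1-2\sqrt\mu\big)^2\,\frac{\pi^2}{D^2}.
\]
\end{thm}

Section~\ref{section:closed} contains the whole proof of Theorem~\ref{thm:main}: we record two standard facts, construct the barrier, prove the gradient estimate and integrate it. Section~\ref{section:boundary} adds the step needed for Theorem~\ref{thm:neumann}.

\section{The eigenvalue bound for closed manifolds}\label{section:closed}

\subsection{Preliminaries}

Let $\Delta u=-\lambda u$ and $f:=|\nabla u|$. On the set $\{f>0\}$ the function $f$ is smooth, and Bochner's formula reads
\[
f\Delta f+|\nabla f|^2=|\Hess u|^2-\lambda f^2+\Ric(\nabla u,\nabla u).
\]
Since $|\nabla f|\leq|\Hess u|$, it follows that
\begin{equation}\label{eq:bochner}
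\Delta f\geq-\lambda f-\rho_-f\qquad\text{on }\{f>0\}.
\end{equation}

The Kato condition enters only through the following well-known bound, cf.~\cite{Gu,RS}.

\begin{lem}\label{lem:resolvent}
The function $h:=(-\Delta+1)^{-1}\rho_-$ is of class $C^2$, and for every $T>0$,
\[
0\leq h\leq\frac{\kappa_T(\rho_-)}{1-\euler^{-T}}.
\]
\end{lem}

\begin{proof}
In a local orthonormal frame, $\rho$ is the least eigenvalue of a smooth symmetric matrix. Thus $\rho_-$ is Lipschitz, and $h\in C^2(M)$ by Schauder theory. As $P_t$ preserves positivity and $P_t1=1$,
\[
0\leq h=\int_0^\infty\euler^{-t}P_t\rho_-\,\drm t
\leq\sum_{j=0}^\infty\euler^{-jT}P_{jT}\int_0^TP_t\rho_-\,\drm t
\leq\kappa_T(\rho_-)\sum_{j=0}^\infty\euler^{-jT}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

An eigenfunction $u$ with $\lambda>0$ has mean zero. After multiplying it by a non-zero constant, we may therefore assume that $u(M)=[-k,1]$ with $k\in(0,1]$. The next lemma provides a barrier on this interval. For $k=1$ it is the familiar function $\sqrt{1-s^2}$.

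\begin{lem}\label{lem:barrier}
For every $k\in(0,1]$ there is a continuous function $v\colon[-k,1]\to[0,1]$, smooth and positive on $(-k,1)$, such that
\begin{equation}\label{eq:barrier}
-v^2v''\geq v+|sv'|\qquad\text{at every }s\in(-k,1),
\end{equation}
and, for every $\epsilon>0$,
\begin{equation}\label{eq:length}
\int_{-k}^1\frac{\drm s}{v(s)+\epsilon}\geq\pi\left(1-\sqrt{\frac{\pi\epsilon}{1+\pi\epsilon}}\right).
\end{equation}
\end{lem}

\begin{proof}
Let $b:=(1-k)/\pi$. For $\theta\in[0,\pi]$, set
\[
r:=k+b\theta,\qquad s:=b\sin\theta-r\cos\theta,\qquad v:=r\sin\theta.
\]
Then $0\leq v\leq1$ and $\drm s/\drm\theta=v$, and $s$ increases strictly from $-k$ to $1$. Thus $v$ is a continuous function of $s\in[-k,1]$, smooth and positive in the interior. Primes denote derivatives in $s$. For $\theta\in(0,\pi)$, put $p:=b/r$ and $q:=\cot\theta$. Then
\[
s=(p-q)v,\qquad v'=\frac1v\frac{\drm v}{\drm\theta}=p+q,\qquad vv''=\frac{\drm(p+q)}{\drm\theta}=-(1+p^2+q^2).
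\]
This gives \eqref{eq:barrier}:
\[
-v^2v''=v+(p^2+q^2)v\geq v+|p^2-q^2|\,v=v+|sv'|.
\]
Next, $\pi r=\theta+k(\pi-\theta)\geq\sin\theta$, so that $\pi v\geq\sin^2\theta$. Hence
\[
\int_{-k}^1\frac{\drm s}{v+\epsilon}=\int_0^\pi\frac{v\,\drm\theta}{v+\epsilon}
\geq\pi-\int_0^\pi\frac{\pi\epsilon\,\drm\theta}{\pi\epsilon+\sin^2\theta},
\]
and \eqref{eq:length} follows from $\int_0^\pi(a+\sin^2\theta)^{-1}\drm\theta=\pi/\sqrt{a(1+a)}$ for $a>0$.
\end{proof}

\begin{remark}\label{rmk:model}
The function $s(\theta)$ is the first non-constant Neumann eigenfunction of $[0,\pi]$ with the measure $r^{-2}\drm\theta$. This weighted interval is a model space of curvature zero and effective dimension $-1$; see \cite{Mi,Cal} for such models. It is convenient because its length is exactly $\pi$ and its eigenvalue is exactly $1$ for every $k$. The proof does not rely on this interpretation.
\end{remark}

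\begin{prop}\label{prop:gradient}
Let $\Delta u=-\lambda u$ with $0<\lambda\leq1$ and $u(M)=[-k,1]$, $k\in(0,1]$. Let $h$ and $v$ be as in Lemmas~\ref{lem:resolvent} and~\ref{lem:barrier}, and let $G:=\max_M|\nabla u|$. Then
\[
|\nabla u|\leq v(u)+Gh\qquad\text{on }M.
\]
\end{prop}

\begin{proof}
Put $f=|\nabla u|$ and consider the continuous function $F:=f-v(u)-Gh$. On the open set $\{F>0\}$ we have $f>v(u)\geq0$. This set therefore contains no critical point of $u$. In particular, $-k<u<1$ there, and $F$ is $C^2$ there.

On $\{F>0\}$, with $v,v',v''$ evaluated at $u$, the inequalities \eqref{eq:barrier}, $\lambda\leq1$ and $f>v>0$ give
\[
-\Delta\big(v(u)\big)=-v''f^2+\lambda uv'\geq\big(v+|uv'|\big)\frac{f^2}{v^2}-|uv'|\geq\frac{f^2}{v}\geq2f-v.
\]
By \eqref{eq:bochner} and the definition of $h$, we also have
\[
\Delta f\geq-f-G\rho_-\qquad\text{and}\qquad-\Delta(Gh)=G\rho_--Gh.
\]
The curvature cancels in the sum of these three relations, which is
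\begin{equation}\label{eq:sub}
\Delta F\geq F\qquad\text{on }\{F>0\}.
\end{equation}
At a positive maximum of $F$ we would get $0\geq\Delta F\geq F>0$. Hence $F\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers $\lambda_1D^2$ and $\kappa_{D^2}(\rho_-)$ do not change when $(g,D)$ is replaced by $(a^2g,aD)$ with $a>0$. We may thus assume that $\max\{\lambda_1,\pi^2/(4D^2)\}=1$, that is,
\begin{equation}\label{eq:scaling}
\lambda_1\leq1\quad\text{and}\quad D\geq\frac\pi2,\qquad\text{with equality in at least one of them.}
\end{equation}
Then $1-\euler^{-D^2}>1-\euler^{-2}>\pi/4$, and Lemma~\ref{lem:resolvent} with $T=D^2$ yields
\[
c:=\Vert h\Vert_\infty\leq\frac{4\kappa}\pi<1.
\]

Let $u$ be an eigenfunction for $\lambda_1$ with $u(M)=[-k,1]$, $k\in(0,1]$. Since $v\leq1$, Proposition~\ref{prop:gradient} gives $G\leq1+Gc$, that is, $G\leq1/(1-c)$. By the same proposition,
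\[
|\nabla u|\leq v(u)+\epsilon\qquad\text{for every }\epsilon>\frac c{1-c}.
\]
The $C^1$-function $x\mapsto\int_{-k}^{u(x)}(v(s)+\epsilon)^{-1}\drm s$ is therefore $1$-Lipschitz, so its oscillation on $M$ is at most $D$. This oscillation is the integral in \eqref{eq:length}. Letting $\epsilon\downarrow c/(1-c)$, we obtain
\[
\frac D\pi\geq1-\sqrt{\frac{\pi c}{1-c+\pi c}}\geq1-\sqrt{\pi c}\geq1-2\sqrt\kappa>\frac12.
\]
By \eqref{eq:scaling}, this forces $\lambda_1=1$. Hence $\lambda_1D^2=D^2\geq\pi^2(1-2\sqrt\kappa)^2$, which is \eqref{eq:main}.

Finally, if $\alpha\in(0,1)$ and $\kappa<(1-\alpha)^2/16$, then $\kappa<1/16$ and $(1-2\sqrt\kappa)^2\geq1-4\sqrt\kappa>\alpha$.
\end{proof}

\section{The eigenvalue bound for compact manifolds with convex boundary}\label{section:boundary}

Let $\nu$ be the inward unit normal of $\partial M$. Convexity means that $\mathrm{II}(X,X):=-\langle\nabla_X\nu,X\rangle\geq0$ for all $X$ tangent to $\partial M$.

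\begin{proof}[Proof of Theorem~\ref{thm:neumann}]
Define $h$ by means of the Neumann resolvent. Then $h$ is $C^2$ up to the boundary, $\partial_\nu h=0$, and Lemma~\ref{lem:resolvent} holds with $H_t$ and $\mu_T$ in place of $P_t$ and $\kappa_T$. It suffices to prove Proposition~\ref{prop:gradient} for a Neumann eigenfunction $u$, since the proof of Theorem~\ref{thm:main} then applies without change.

As $\partial_\nu u=0$, extrema of $u$ on $\partial M$ are critical points too. So, as before, $F$ is $C^2$ on $\{F>0\}$ and satisfies \eqref{eq:sub}. Suppose that $\max F>0$. By \eqref{eq:sub}, the maximum is attained only on $\partial M$, and Hopf's boundary point lemma gives $\partial_\nu F<0$ at a maximum point. At that point $\nabla u$ is tangent to $\partial M$, and differentiating $\langle\nabla u,\nu\rangle=0$ in the direction $\nabla u$ gives
\[
f\,\partial_\nu f=\Hess u(\nabla u,\nu)=\mathrm{II}(\nabla u,\nabla u)\geq0.
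\]
Since $v(u)$ and $h$ have vanishing normal derivative there, $\partial_\nu F\geq0$. This contradiction shows that $F\leq0$.
\end{proof}

\end{document}
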